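\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bT}{\mathbf T}
\newcommand{\pa}{\partial}
\newcommand{\ee}{\mathrm e}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Quad}{\operatorname{Quad}}

\begin{document}

\title[Rough solutions of 2D relativistic Euler equations]{A Short Proof of Low Regularity Well-Posedness for the Two-Dimensional Relativistic Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of H.~Zhang's theorem on the two-dimensional relativistic Euler equations. The Cauchy problem has a unique local solution when the logarithmic enthalpy and the rescaled velocity lie in $H^s$, $s>\frac74$, and the vorticity lies in $H^{\frac32}$ with gradient in $L^8$. One argument covers both this endpoint and the case of $H^{\frac32+}$ vorticity, and it removes the additional loss in the Strichartz estimates at the endpoint.

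The proof uses wave packets of Smith--Tataru type, but it quotes no Strichartz estimate or parametrix lemma. It needs no reduction to small data, no bootstrap assumption on a null foliation, and no splitting of the velocity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Consider a barotropic perfect fluid on Minkowski space $(\R^{1+2},m)$, $m=\operatorname{diag}(-1,1,1)$. Let $h$ be its logarithmic enthalpy, and let $v$ be its velocity multiplied by $\ee^h$. The equations of motion are
\begin{equation}\label{E}
\begin{cases}
(1-c_s^2)v^\kappa\pa_\kappa h+c_s^2\pa_\kappa v^\kappa=0,\\
v^\kappa\pa_\kappa v^\alpha+\ee^{2h}\pa^\alpha h=0,
\end{cases}
\qquad v^\alpha v_\alpha=-\ee^{2h},\quad v^0>0 .
\end{equation}
Greek indices run over $0,1,2$ and are moved with $m$. Latin indices run over $1,2$. We assume only that the sound speed $c_s=c_s(h)$ is smooth and positive on an open interval containing $0$. This covers the pressure laws $\varrho^A$, $A\ge1$. The rest state is $\bar v^\alpha=(1,0,0)$.

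\subsection{Historical results}
The energy method solves \eqref{E} in $H^s$ for $s>2$ \cite{Ma}. For quasilinear wave equations, Bahouri--Chemin \cite{BC} and Tataru \cite{Ta} went below the classical exponent by summing Strichartz estimates over short, frequency dependent time intervals. Klainerman--Rodnianski \cite{KR} exploited the wave equation satisfied by the metric itself. Smith--Tataru \cite{ST} then reached $s>\frac74$ in two dimensions.

With vorticity, the Euler equations form a wave-transport system \cite{LS,DS}. Rough solutions in three dimensions were constructed in \cite{DLMS,Wa,AZ,Z3}. The two-dimensional Newtonian problem was treated in \cite{Z1,Z2}, and it is ill-posed at $s=\frac74$ \cite{ACY}.

The theorem proved here is due to Zhang \cite{Z}, whose proof is the only one we know. That proof reduces to small, compactly supported data and bootstraps the regularity of the null foliations. It splits the velocity with a space-time elliptic operator, and it takes from \cite{ST} the lemmas on superposition, data matching and overlap of wave packets. The endpoint $H^{3/2}$ requires a second induction over time intervals.

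\subsection{Motivation}
Our aim is a proof that can be checked in full without consulting \cite{ST} or \cite{Z}. It rests on five simplifications.
\begin{itemize}
\item The Strichartz estimate is applied only to $h$, whose wave equation has no derivative of the vorticity as a source. A Schauder estimate at fixed time recovers $dv$.
\item One energy current gives the Sobolev bounds and the fluxes through null surfaces. The geometry then reduces to a scalar Riccati equation.
\item Each packet starts from its own curve, chosen by an ordinary differential equation. Hence the metric need not be made flat at an earlier time, and we work directly with large data.
\item Almost orthogonality of the packets follows from the theorems of Liouville and Plancherel. Their overlap is controlled by a second divided difference.
\item At frequency $\lambda$ we use the metric of the solution whose data are truncated at frequency $\lambda^2$. This settles the endpoint in a few lines.
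\end{itemize}

Several ideas are borrowed. Packets of size $\lambda^{-1}\times\lambda^{-1/2}$ carried by null surfaces, and the role of half a tangential derivative, come from \cite{ST}, building on \cite{Sm}. The renormalization of the curvature comes from \cite{KR,ST}. Initial phases adapted to a rough metric appear in Szeftel \cite{Sz1}, where a whole foliation has to be built. We need only a short arc for each packet. Dispersion is deduced from a lower bound on differences of phases in \cite{ST,Sz2}. Short time intervals come from \cite{BC,Ta}, and comparison with regularized solutions is used in \cite{AIT,AZ,Z}. The formulation by a one-form and its energy current are classical \cite{Ch}. Schauder estimates for div-curl systems are used in \cite{DLMS}. Uniqueness is proved by the relative entropy method \cite{Da}.

\subsection{The good variables}
We regard the one-form $v=(v_\alpha)$ as the unknown, and $h$ as a function of $v$. As in \cite{Z}, the acoustic metric and the vorticity are
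\[
g^{\alpha\beta}=\Theta\big(c_s^2m^{\alpha\beta}+(c_s^2-1)\ee^{-2h}v^\alpha v^\beta\big),\qquad
w^\alpha=\epsilon^{\alpha\beta\gamma}\pa_\beta v_\gamma .
\]
Here $\epsilon^{012}=1$, and $\Theta^{-1}=c_s^2+(1-c_s^2)\ee^{-2h}(v^0)^2$, so that $g^{00}=-1$. Put $\square_g=g^{\alpha\beta}\pa_\alpha\pa_\beta$. Let $N(h)>0$ solve $N'=(c_s^{-2}-1)N$, and set
\[
j^\alpha=Nv^\alpha,\qquad q=w^0/j^0,\qquad b^i=v^i/v^0,\qquad \bT=\pa_t+b^i\pa_i .
\]

The statement in \cite{Z} also involves $v_+=v-v_-$, where
\begin{equation}\label{vminus}
\big(1-(m^{\beta\gamma}+2\ee^{-2h}v^\beta v^\gamma)\pa_\beta\pa_\gamma\big)v_-^\alpha=\epsilon^{\alpha\beta\gamma}\pa_\beta w_\gamma .
\end{equation}
This elliptic equation is solved on $\R^{1+2}$ after an extension from $[0,T]\times\R^2$. We extend the coefficients as constants in time, and the right side by zero. The functions $v_\pm$ play no role in the construction of the solution.

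\subsection{Notations}
\begin{itemize}
\item $\nabla=(\pa_1,\pa_2)$ and $d=(\pa_t,\nabla)$. In $L^pX$ the first norm is in time.
\item $P_\nu$, $\nu=1,2,4,\dots$, are the inhomogeneous Littlewood--Paley projections in $x$. For $\nu\ge2$ the symbol is supported in $\nu/2\le|\xi|\le2\nu$. We write $P_\nu v$ for $P_\nu(v-\bar v)$, and $P_{\le\mu}v=\bar v+\sum_{\nu\le\mu}P_\nu v$.
\item Given $C_0,c_0>0$, let $\cK_0$ be the set of states with $|h|,|v|\le C_0$ and $c_0\le c_s\le1$. Fix a small compact neighborhood $\cK$ of $\cK_0$ on which $v$ is timelike, $c_s\ge c_0/2$, $\Theta^{-1}\ge\frac12$ and $|h|,|v|\le1+C_0$. Functions of $v$ are extended smoothly outside $\cK$.
\item $\Lin(\cdot)$ and $\Quad(\cdot)$ denote linear and quadratic forms whose coefficients are smooth functions of $v$. From Section \ref{geo} on, the coefficients may also depend on a slope $p$.
\item Implicit constants may depend on the parameters of Theorem \ref{main} and on auxiliary exponents. They never depend on a frequency or on the length of a time interval.
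\end{itemize}
We use freely Bernstein's inequality, the embeddings $H^s\subset W^{1,8}\subset C^{3/4}$ for $s>\frac74$, and the standard product and composition estimates in Sobolev spaces \cite[Chapter 2]{BCD}. The other classical results we need are stated where they are used.

\section{Main results}

\subsection{Statement of results}
\begin{theorem}\label{main}
Let $\frac74<s\le2$ and $\frac32\le\sigma\le s-\frac14$. Suppose that the data for \eqref{E} take values in $\cK_0$ and satisfy
\[
\|(h,v-\bar v)(0)\|_{H^s}+\|w(0)\|_{H^\sigma}+\|\nabla w(0)\|_{L^8}\le M_0 .
\]
There are $T,M_1>0$, depending only on $C_0,c_0,M_0,s,\sigma$ and the function $c_s$, and a solution on $[0,T]$ with
\[
(h,v-\bar v)\in CH^s\cap C^1H^{s-1},\qquad w\in CH^\sigma\cap C^1H^{\sigma-1}.
\]
It is the only solution with $v-\bar v\in CH^s$, and it has the following properties.
\begin{enumerate}
\item We have $|h|,|v|\le1+C_0$ and
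\[
\|(h,v-\bar v)\|_{L^\infty H^s}+\|w\|_{L^\infty H^\sigma}+\|\nabla w\|_{L^\infty L^8}\le M_1 .
\]
\item We have $\|(dh,dv,dv_+)\|_{L^4L^\infty}\le M_1$.
\item Let $1\le r\le s+1$, $t_0\in[0,T]$ and $(f_0,f_1)\in H^r\times H^{r-1}$. Then $\square_gf=0$ has a solution $f\in CH^r\cap C^1H^{r-1}$ on $[0,T]$ with $(f,\pa_tf)(t_0)=(f_0,f_1)$. For every $k<r-\frac34$,
\begin{multline*}
\|(f,\pa_tf)\|_{L^\infty(H^r\times H^{r-1})}+\|\langle\nabla\rangle^kf\|_{L^4L^\infty}+\|\langle\nabla\rangle^{k-1}df\|_{L^4L^\infty}\\
\lesssim\|f_0\|_{H^r}+\|f_1\|_{H^{r-1}} .
\end{multline*}
\end{enumerate}
\end{theorem}

\begin{remark}
The choice $\sigma=s_0-\frac14$ gives \cite[Theorem 2.1]{Z}. The continuity of $w$ is printed there with exponent $s_0$, where the hypothesis and the energy estimate have $s_0-\frac14$. The choice $\sigma=\frac32$ gives \cite[Theorem 2.2]{Z}, in which (3) is stated only for $s-\frac34\le r\le\frac{11}4$ and $k<r-(s-1)$. The two further theorems of \cite{Z}, on rougher stiff flows, are not discussed here.
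\end{remark}

\subsection{Organization of the paper}
Section \ref{str} contains the structure of the equations and the energy estimates. Section \ref{pf} deduces Theorem \ref{main} from a Strichartz estimate at a single frequency, Proposition \ref{dyadic}. Section \ref{geo} studies null surfaces, and Section \ref{pack} proves that proposition.

\section{Structures and energy estimates}\label{str}

\subsection{Wave-transport structures}
Write $\Omega_{\alpha\beta}=\pa_\alpha v_\beta-\pa_\beta v_\alpha$. Since $\ee^{2h}\pa_\alpha h=-v^\kappa\pa_\alpha v_\kappa$, the system \eqref{E} is equivalent to
\begin{equation}\label{form}
g^{\alpha\beta}\pa_\alpha v_\beta=0,\qquad v^\alpha\Omega_{\alpha\beta}=0 .
\end{equation}
The first equation says that $\pa_\alpha j^\alpha=0$, because
\begin{equation}\label{Dj}
\pa j^\alpha/\pa v_\beta=N_*g^{\alpha\beta},\qquad N_*=N/(c_s^2\Theta)>0 .
\end{equation}
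For a one-form $u$, consider the three expressions
\begin{equation}\label{three}
g^{\alpha\beta}\pa_\alpha u_\beta,\qquad \bT^\beta(\pa_\beta u_i-\pa_iu_\beta)\quad(i=1,2).
\end{equation}
The corresponding expression with index $0$ in place of $i$ is a combination of the last two. The coefficient matrix of $\pa_tu$ in \eqref{three} is triangular and invertible. So \eqref{three} is an invertible matrix times
\[
\cL u=\pa_tu+\mathbf A^i(v)\pa_iu ,
\]
and \eqref{form} reads $\cL v=0$. In particular $dv=\Lin(\nabla v)$.

\begin{lemma}\label{structure}
Smooth solutions satisfy $w=qj$, $\bT q=0$, and
\begin{gather}
\square_gv=\Lin(\nabla q)+\Quad(\nabla v),\qquad \square_gh=\Quad(\nabla v),\label{wave}\\
(\delta^{ij}-b^ib^j)\pa_iv_j=\Lin(dh),\qquad \pa_1v_2-\pa_2v_1=w^0.\label{divcurl}
\end{gather}
\end{lemma}

\begin{proof}
The second equation in \eqref{form} says that $w$ is parallel to $v$, so $w=qj$. Both $w$ and $j$ are divergence free, so $\bT q=0$.

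Differentiating the first equation in \eqref{form} gives
\[
\square_gv_\gamma=-g^{\alpha\beta}\pa_\alpha\Omega_{\gamma\beta}+\Quad(\nabla v).
\]
Now $\Omega$ is $q$ times a function of $v$, while $q=\Lin(\nabla v)$ and $dq=\Lin(\nabla q)$. This gives the equation for $v$. Next, $\square_gh=-\ee^{-2h}v^\gamma\square_gv_\gamma+\Quad(\nabla v)$, and $v^\gamma\pa_\alpha\Omega_{\gamma\beta}=-\pa_\alpha v^\gamma\,\Omega_{\gamma\beta}$. This gives the equation for $h$.

Modulo $\Lin(dh)$, \eqref{E} gives $\pa_tv^0+\pa_iv^i=0$ and $\pa_tv_i=-b^j\pa_jv_i$, and the constraint gives $\pa_tv^0=b^i\pa_tv_i$. This proves \eqref{divcurl}.
\end{proof}

\subsection{The energy current}
For a one-form $u$, put
\[
J^\alpha[u]=g^{\alpha\beta}u_\beta\,u(\bT)-\tfrac12g(u,u)\bT^\alpha .
\]
Then
\begin{equation}\label{div}
\pa_\alpha J^\alpha=g^{\alpha\beta}\pa_\alpha u_\beta\,u(\bT)+g^{\alpha\gamma}u_\gamma\bT^\beta(\pa_\alpha u_\beta-\pa_\beta u_\alpha)+O(|dv||u|^2).
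\end{equation}
The vector $\bT$ is timelike for $g$, since $g=\Theta c_s^2m$ on the covectors that annihilate it. In a $g$-orthonormal frame with time axis $\bT$, the quantity $-J^\alpha n_\alpha$ is a positive multiple of
\[
n_0(u_0^2+u_1^2+u_2^2)-2u_0(n_1u_1+n_2u_2).
\]
This is positive definite for $n=dt$. For the null covector $n=(1,0,-1)$ it equals $(u_0+u_2)^2+u_1^2$, which measures the restriction of $u$ to $\ker n$.

By \eqref{div}, the matrix of $-J^0$ symmetrizes $\cL$. Hence the classical local theory applies \cite[Chapter 2]{Ma}. Data in $\bar v+H^\infty$ with values in the interior of $\cK$ give a smooth solution. It continues as long as it stays in $\cK$ and its Sobolev norms stay bounded. Here and below, a smooth function on a slab has all its derivatives in $L^\infty L^2$, after subtracting $\bar v$ in the case of $v$. This convention does not apply to graphs and phases.

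Call a smooth solution \emph{controlled} on $[0,T]$ if
\[
T\le1,\qquad v([0,T]\times\R^2)\subset\cK,\qquad \|\nabla v\|_{L^3L^\infty}\le1 .
\]

\begin{lemma}\label{flux}
Let $v$ be controlled and $t_0\in I\subset[0,T]$. Let $\Sigma=\{x_2=\psi(t,x_1),\ t\in I\}$ be a $g$-null graph with $|\pa_1\psi|\le4$. On $I$, smooth one-forms $u$ and smooth scalars $f$ satisfy
\begin{align*}
\|u\|_{L^\infty L^2}+\|u|_{T\Sigma}\|_{L^2(\Sigma)}&\lesssim\|u(t_0)\|_{L^2}+\|\cL u\|_{L^1L^2},\\
\|f\|_{L^\infty L^2}+\|f\|_{L^2(\Sigma)}&\lesssim\|f(t_0)\|_{L^2}+\|\bT f\|_{L^1L^2},\\
\|df\|_{L^\infty L^2}&\lesssim\|df(t_0)\|_{L^2}+\|\square_gf\|_{L^1L^2}.
\end{align*}
\end{lemma}

\begin{proof}
Integrate \eqref{div} over slabs and use Gronwall's inequality. Then integrate it over the region below $\Sigma$. This gives the first estimate. The current $f^2\bT$ gives the second, since $\bT$ is uniformly transversal to $\Sigma$. The third is the case $u=df$ of the first.
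\end{proof}

\subsection{Commutator estimates}
Let $D_\nu$ denote a component of $\nu^{-k}\nabla^kP_\nu$, for a fixed $k\ge0$.

\begin{lemma}\label{comm}
We have
\begin{equation}\label{c0}
\|[D_\nu,a]\nabla u\|_{L^2}\lesssim\|\nabla a\|_{L^\infty}\|u\|_{L^2},
\end{equation}
and the same holds for any multiplier whose symbol is a fixed test function of $\xi/\nu$. For $r>0$ and $p\in\{8,\infty\}$,
\begin{equation}\label{c1}
\big\|\nu^r[D_\nu,a]\nabla u\big\|_{\ell^2_\nu L^2}\lesssim\|\nabla a\|_{L^\infty}\|u\|_{H^r}+\|\nabla a\|_{H^{r-1+2/p}}\|\nabla u\|_{L^p}.
\end{equation}
\end{lemma}

\begin{proof}
Write the commutator as $\int k_\nu(x-y)(a(y)-a(x))\nabla u(y)\,dy$ and integrate by parts. This gives \eqref{c0}.

Apply \eqref{c0} to $\sum_{\mu\ge\nu/8}P_\mu u$. Since $r>0$, summation gives the first term of \eqref{c1}. The remaining part $u'$ of $u$ contributes $D_\nu(a'\nabla u')$, where $a'$ is the part of $a$ at frequencies comparable to $\nu$. By the inequalities of H\"older and Bernstein, its norm is $O(\nu^{2/p}\|a'\|_{L^2}\|\nabla u\|_{L^p})$.
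\end{proof}

\subsection{Energy estimates}
For dyadic $\Lambda\ge\Lambda_0$, let $v^\Lambda$ be the smooth solution with data $P_{\le\Lambda}v(0)$. These data differ from $v(0)$ by $O(\Lambda^{-3/4})$ uniformly. We fix $\Lambda_0$ so that they stay at a fixed positive distance from $\pa\cK$.

The component $w^0=\pa_1v_2-\pa_2v_1$ is linear in $v$, so it is truncated in the same way. The product estimates give
\begin{equation}\label{qdata}
\|q^\Lambda(0)\|_{H^\sigma}+\|\nabla q^\Lambda(0)\|_{L^8}\lesssim1,\qquad
\|q^\Lambda(0)\|_{H^r}\lesssim\Lambda^{r-\frac32}\quad(\tfrac32\le r\le s).
\end{equation}

\begin{lemma}\label{energy}
If $v=v^\Lambda$ is controlled on $[0,T]$ and $\frac32\le r\le s-\frac14$, then
\begin{align}
\sum_\nu\nu^{2s}\big(\|D_\nu v\|_{L^\infty L^2}+\|\cL D_\nu v\|_{L^1L^2}\big)^2+\|\nabla q\|^2_{L^\infty L^8}&\lesssim1,\label{ev}\\
\sum_\nu\nu^{2r}\big(\|D_\nu q\|_{L^\infty L^2}+\|\bT D_\nu q\|_{L^1L^2}\big)^2&\lesssim1+\|q(0)\|_{H^r}^2.\label{eq}
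\end{align}
Moreover, $\|v-\bar v\|_{L^\infty H^k}\lesssim\|v(0)-\bar v\|_{H^k}$ for every $k\ge1$. If $\Lambda'\le\Lambda$ and $v^{\Lambda'}$ is also controlled on $[0,T]$, then
\begin{equation}\label{diff}
\|v^\Lambda-v^{\Lambda'}\|_{L^\infty L^2}\lesssim(\Lambda')^{-s},\qquad
\|v^\Lambda-v^{\Lambda'}\|_{L^\infty L^\infty}\lesssim(\Lambda')^{1-s}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\cL D_\nu v=-[D_\nu,\mathbf A^i]\pa_iv$. By \eqref{c1} with $p=\infty$,
\[
\|\nu^s\cL D_\nu v\|_{\ell^2L^2}\lesssim\|\nabla v\|_{L^\infty}\|v-\bar v\|_{H^s}.
\]
Lemma \ref{flux} and the inequalities of Minkowski and Gronwall give the bound for $v$. The same argument works in $H^k$.

The $L^8$ bound follows from $\bT\nabla q=-\nabla b^i\pa_iq$. For \eqref{eq}, use $\bT D_\nu q=-[D_\nu,b^i]\pa_iq$ and \eqref{c1} with $p=8$. The last term in \eqref{c1} is then bounded, because $r+\frac14\le s$.

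The difference $u=v^\Lambda-v^{\Lambda'}$ satisfies $|\cL u|\lesssim|u||\nabla v^{\Lambda'}|$. This gives its $L^2$ bound. The other bound follows from $\|u\|_{L^\infty}\lesssim\|u\|_{L^2}^{1-1/s}\|u\|_{H^s}^{1/s}$.
\end{proof}

\subsection{Uniqueness of solutions}
\begin{lemma}\label{unique}
Let $v,v'\in\bar v+C([0,T];H^s)$ be solutions with the same data. Suppose that $dv\in L^1L^\infty$ and that $v$ stays at a positive distance from $\pa\cK$ inside $\cK$. Then $v=v'$.
\end{lemma}

\begin{proof}
Let $\mathcal P(h)$ be a primitive of $N\ee^{2h}$, so that $\pa\mathcal P/\pa v_\alpha=-j^\alpha$. Put $u=v'-v$ and
\[
\mathcal J^\alpha=j'^\alpha j^\beta u_\beta+(\mathcal P'-\mathcal P)j^\alpha ,
\]
where primes denote values at $v'$. By \eqref{Dj}, $\mathcal J=N_*j^0J[u]+O(|u|^3)$. Thus $-\mathcal J^0\simeq|u|^2$ while $u$ is uniformly small.

Both solutions are bounded and locally $H^1$ in space-time, so the chain rule applies. Using $\pa_\alpha j^\alpha=\pa_\alpha j'^\alpha=0$, we find
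\[
\pa_\alpha\mathcal J^\alpha=j'^\alpha j^\beta\Omega'_{\alpha\beta}+j'^\alpha\pa_\alpha j^\beta\,u_\beta-(j'-j)^\alpha j^\beta\pa_\alpha v_\beta .
\]
The first term vanishes by \eqref{form}. By \eqref{Dj}, the part of the others that is linear in $u$ equals $N_*g^{\beta\gamma}u_\gamma j^\alpha\Omega_{\alpha\beta}=0$. Hence $|\pa_\alpha\mathcal J^\alpha|\lesssim|dv||u|^2$. Gronwall's inequality and continuity in time give $u=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

\subsection{Reduction to a single frequency}
\begin{proposition}\label{dyadic}
Let $0<\varepsilon<s-\frac74$ and $\Lambda_0\le\Lambda\le\lambda^2$. Suppose that $v^\Lambda$ is controlled on $[0,T]$, and let $g=g(v^\Lambda)$. If $f$ is smooth, with spatial spectrum in $\lambda/2\le|\xi|\le2\lambda$, then
\begin{equation}\label{dy}
\|df\|_{L^4L^\infty}\lesssim\lambda^{\frac34+\varepsilon}\big(\|df\|_{L^\infty L^2}+\|\square_gf\|_{L^1L^2}\big).
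\end{equation}
\end{proposition}

We assume this proposition for the rest of the section.

\begin{lemma}\label{linear}
There is $T_0>0$ with the following property. Let $T\le T_0$, and suppose that $v^{\Lambda'}$ is controlled on $[0,T]$ for all $\Lambda_0\le\Lambda'\le\Lambda$. Let $g=g(v^\Lambda)$. For smooth $f$, $t_0\in[0,T]$, $1\le r\le s+1$ and $\varepsilon>0$,
\begin{multline}\label{lin}
\|(f,\pa_tf)\|_{L^\infty(H^r\times H^{r-1})}+\sup_\nu\nu^{r-\frac74-\varepsilon}\|P_\nu df\|_{L^4L^\infty}\\
\lesssim\|(f,\pa_tf)(t_0)\|_{H^r\times H^{r-1}}+\|\square_gf\|_{L^1H^{r-1}} .
\end{multline}
\end{lemma}

\begin{proof}
We first claim that \eqref{dy} holds for $P_\lambda f$ at every dyadic $\lambda$. If $\lambda^2<\Lambda_0$, use Bernstein's inequality. If $\lambda^2\ge\Lambda$, use Proposition \ref{dyadic}. Otherwise apply that proposition to $\tilde g=g(v^{\lambda^2})$. We have $\tilde g^{00}=g^{00}$, and $|g-\tilde g|\lesssim\lambda^{2-2s}\le\lambda^{-1}$ by \eqref{diff}. Hence
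\[
\|(\square_g-\square_{\tilde g})P_\lambda f\|_{L^2}\lesssim\|P_\lambda df\|_{L^2},
\]
and the claim follows.

By Duhamel's formula we may assume $\square_gf=0$. By interpolation we may assume $r=1$ or $r=s+1$. Put
\[
E_\nu=\|P_\nu df(t_0)\|_{L^2}+\|\square_gP_\nu f\|_{L^1L^2}.
\]
Lemma \ref{flux} and the claim give
\[
\|P_\nu df\|_{L^\infty L^2}\lesssim E_\nu,\qquad \|P_\nu df\|_{L^4L^\infty}\lesssim\nu^{\frac34+\varepsilon}E_\nu .
\]
Since $g^{00}=-1$, the function $\square_gP_\nu f$ has the form $[P_\nu,g]\nabla df$. For $r=1$, Lemma \ref{flux} and \eqref{c0} give $E_\nu\lesssim\|df(t_0)\|_{L^2}$.

For $r=s+1$, let $E=\|\nu^sE_\nu\|_{\ell^2}$, which is finite. Taking $\varepsilon=\frac12(s-\frac74)$ above gives $\|\nabla df\|_{L^4L^\infty}\lesssim E$. By \eqref{c1},
\begin{align*}
E&\lesssim\|df(t_0)\|_{H^s}+\int_0^T\big(\|\nabla v\|_{L^\infty}\|df\|_{H^s}+\|\nabla df\|_{L^\infty}\big)dt\\
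&\lesssim\|df(t_0)\|_{H^s}+T^{\frac23}E .
\end{align*}
For small $T_0$ we obtain
\begin{equation}\label{top}
\big\|\nu^s\|P_\nu df\|_{L^\infty L^2}\big\|_{\ell^2}\lesssim E\lesssim\|df(t_0)\|_{H^s}.
\end{equation}
In both cases $\|f\|_{L^\infty L^2}$ is bounded by integrating $\pa_tf$. This proves \eqref{lin}.
\end{proof}

\subsection{A bootstrap argument}
Under the hypotheses of Lemma \ref{linear}, write $v=v^\Lambda$ and fix $0<\delta<s-\frac74$. By \eqref{wave} and \eqref{ev},
\[
\|\square_gh\|_{L^1H^{s-1}}\lesssim\|\nabla v\|_{L^1L^\infty}\lesssim1 .
\]
So \eqref{lin} with $r=s$ gives $\|dh\|_{L^4C^\delta}\lesssim1$.

We pass from $dh$ to $dv$ by the interior Schauder estimate \cite[Theorem 6.2]{GT}. It states that, for concentric discs $B\Subset B'$ and uniformly elliptic $a^{ij}\in C^\delta(B')$,
\[
\|\varphi\|_{C^{2,\delta}(B)}\lesssim\|a^{ij}\pa_i\pa_j\varphi\|_{C^\delta(B')}+\|\varphi\|_{L^\infty(B')}.
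\]
Fix a time, and discs of radii $1$ and $2$. By \eqref{eq}, $w^0$ is bounded in $H^{3/2}\subset C^\delta$. The Newtonian potential $\varphi_1$ of a cutoff of $w^0$ is therefore bounded in $C^{2,\delta}(B')$. On $B'$ we can write $(v_1,v_2)=\nabla^\perp\varphi_1+\nabla\varphi_2$ with $\varphi_2$ bounded. By \eqref{divcurl},
\[
(\delta^{ij}-b^ib^j)\pa_i\pa_j\varphi_2=\Lin(dh,\nabla^2\varphi_1).
\]
The coefficients are bounded in $C^{3/4}$, and $|b|$ stays below $1$ on $\cK$. This bounds $\nabla v_1$ and $\nabla v_2$. The constraint and $\cL v=0$ give the other derivatives. Thus $\|dv\|_{C^\delta}\lesssim1+\|dh\|_{C^\delta}$, and
\begin{equation}\label{dv}
\|(dh,dv)\|_{L^4C^\delta}\lesssim1 .
\end{equation}
In particular,
\[
\|\nabla v\|_{L^3L^\infty}\lesssim T^{\frac1{12}},\qquad |v(t)-v(0)|\lesssim T^{\frac34}.
\]

Fix $T\le T_0$ so small that these bounds strictly improve the conditions for being controlled. We now induct on $\Lambda$. Suppose that $v^{\Lambda'}$ is controlled on $[0,T]$ for all $\Lambda'<\Lambda$. The improved bounds hold on every interval $[0,T']\subset[0,T]$ on which $v^\Lambda$ is controlled. By Lemma \ref{energy}, the solution continues past $T'$. Hence $v^\Lambda$ is controlled on $[0,T]$.

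\subsection{Passage to the limit}
By \eqref{diff} and interpolation, $v^\Lambda$ converges in $\bar v+CH^{s'}$, for every $s'<s$, to a solution $v$. Also $q^\Lambda\to q$ in $CL^2$. The bound \eqref{dv} passes to the limit. So do the $L^\infty_t$ bounds in \eqref{ev}, and those in \eqref{eq} with $r=\sigma$.

These bounds are square sums of suprema in time, so $v-\bar v\in CH^s$ and $q\in CH^\sigma$. The identities $w=qj$, $\cL v=0$ and $\bT q=0$ give the stated regularity and (1). Uniqueness follows from Lemma \ref{unique}.

For (2) it remains to bound $dv_-$. Consider an operator $1-a^{\beta\gamma}\pa_\beta\pa_\gamma$ with bounded, uniformly elliptic and uniformly continuous coefficients. It is an isomorphism $W^{2,p}(\R^3)\to L^p(\R^3)$ for $1<p<\infty$, with bounds depending only on $p$ and these properties \cite[Chapter 11]{Kr}. The operator in \eqref{vminus} is of this kind. The same identities as above bound its right side in $L^2\cap L^8$. Hence $dv_-\in W^{1,8}(\R^3)\subset L^\infty$.

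For (3), first take $H^\infty$ data and solve $\square_{g(v^\Lambda)}f^\Lambda=0$. By \eqref{lin} with $r=2$, \eqref{diff} and Lemma \ref{flux}, the sequence $f^\Lambda$ converges in $CH^1\cap C^1L^2$. The limit solves $\square_gf=0$ and satisfies \eqref{lin}. By \eqref{top} it lies in $CH^{s+1}\cap C^1H^s$. General data follow by density. Summing \eqref{lin} over $\nu$, with $\varepsilon<r-\frac34-k$, gives (3). \qed

\medskip
Only Proposition \ref{dyadic} is left to prove.

\section{Geometry of null surfaces}\label{geo}

Let $v=v^\Lambda$, $\lambda$ and $\varepsilon$ be as in Proposition \ref{dyadic}, with $\lambda$ large. Fix an interval $I\subset[0,T]$ whose length $\tau$ satisfies $\lambda^{-1}\le\tau\le\lambda^{-\varepsilon}$. Set
\[
\ell=\lambda^{-\frac12}\tau^{\frac14},\qquad K(t)=\tau^{-\frac13}+\|\nabla v(t)\|_{L^\infty},\qquad k_0=\lceil12/\varepsilon\rceil .
\]
Since $v$ is controlled, we can choose $t_0\in I$ so that
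\begin{equation}\label{par}
K(t_0)\le2\tau^{-\frac13},\qquad\|K\|_{L^3(I)}\le2,\qquad\lambda\ell^2=\tau^{\frac12},\qquad\ell\le\tau^{\frac34}.
\end{equation}

\subsection{Null frame}
Write $z=x_1$. The graph $\Sigma=\{x_2=\psi(t,z)\}$ is null when
\begin{equation}\label{eik}
\psi_t=\cH\big(v(t,z,\psi),p\big),\qquad p=\psi_z,
\end{equation}
where $\cH$ is one of the two functions
\[
\cH^\pm(v,p)=-g^{0i}\xi_i\pm\big((g^{0i}\xi_i)^2+g^{ij}\xi_i\xi_j\big)^{\frac12},\qquad\xi=(-p,1).
\]
The expression under the root is positive definite in $\xi$. So, for $|p|\le4$,
\[
|\cH_{pp}|\simeq1,\qquad \cH^+-\cH^-\simeq1 .
\]
We fix either sign. The conormal of $\Sigma$ is $n=(-\cH,-p,1)$, and its tangent plane is spanned by
\[
L=\pa_t-\cH_p\pa_1+(\cH-p\cH_p)\pa_2,\qquad e=\pa_1+p\pa_2 .
\]
On functions of $(t,z)$ these act as $\pa_t-\cH_p\pa_z$ and $\pa_z$. The integral curves of $L$ are called rays.

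The covectors annihilating $L$ are spanned by $n$ and $\pa_pn$. Also $g(n,n)=g(n,\pa_pn)=0$, and $g(\pa_pn,\pa_pn)>0$. It follows that $g^{\alpha\beta}n_\beta$ is a multiple of $L$, and that
\begin{equation}\label{null}
g(\xi,\xi)=c_*\,\xi(e)^2+\xi(L)\,\xi(\underline L)
\end{equation}
for all covectors $\xi$. Here $c_*>0$ and the vector $\underline L$ are smooth functions of $(v,p)$.

\subsection{Characteristic energy estimates}
For an interval $Y\subset\R$, define
\[
\|A\|_{\cA(Y)}=\sup_Y|A|+\Big(\iint_{Y\times Y}\frac{|A(z)-A(z')|^2}{|z-z'|^2}\,dz\,dz'\Big)^{\frac12}.
\]
This is an algebra norm. It is invariant under affine changes of variable, and invariant up to constants under bi-Lipschitz ones. For smooth $G$ and $|A|\lesssim1$ we have $\|G(A)\|_{\cA}\lesssim1+\|A\|_{\cA}$. Moreover,
\begin{equation}\label{Aprop}
\|A\|^2_{\cA(\R)}\lesssim\|A\|_{L^2}\|A'\|_{L^2},\qquad
\|A\|_{\cA(Y)}\lesssim\sup_Y|A|+|Y|^\alpha[A]_{C^\alpha}\quad(\tfrac34\le\alpha\le1),
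\end{equation}
where $[A]_{C^1}$ is the Lipschitz constant. Given $\Sigma$, the $\cA$ norm of a function of $(t,x)$ means the norm of its trace $z\mapsto(t,z,\psi(t,z))$.

\begin{lemma}\label{trace}
Let $\psi$ solve \eqref{eik} on a subinterval of $I$, with $|p|\le4$. Put
\[
\rho(t)=K(t)+\sum_\nu\sum_{k=0}^{k_0}\nu^{1-k}\|\nabla^kP_\nu v\|_{\cA(\R)} .
\]
Then $\|\rho\|_{L^3}\lesssim1$ and $\|\nabla q\|_{L^1\cA(\R)}\lesssim1$.
\end{lemma}

\begin{proof}
Let $U=\nabla^kP_\nu v$. The trace of a function $f$ on any graph has squared $L^2_z$ norm at most $2\|f\|_{L^2}\|\pa_2f\|_{L^2}$. By \eqref{ev} and \eqref{eq}, at each time,
\[
\|U\|_{L^2_z}\lesssim\nu^{k+\frac12-s},\qquad\|\nabla^kP_\nu w^0\|_{L^2_z}\lesssim\nu^{k-1}\le\nu^{k+1-s}.
\]
Lemma \ref{flux}, applied to $\pa_iU$, bounds $(\pa_iU)(e)$ and $(\pa_iU)(L)$ in $L^2(\Sigma)$ by $C\nu^{k+1-s}$. Now
\[
\pa_zU_i=(\pa_iU)(e)+O(|\nabla^kP_\nu w^0|),\qquad
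\pa_zU_0=e^i(\pa_iU)(L)-L^i\pa_zU_i .
\]
Hence $\|\pa_zU\|_{L^2(\Sigma)}\lesssim\nu^{k+1-s}$. By \eqref{Aprop},
\[
\nu^{1-k}\|U\|_{L^4\cA(\R)}\lesssim\nu^{\frac74-s},
\]
which is summable.

Next take $r=\frac32+\frac\varepsilon4$. By \eqref{qdata}, $\|q(0)\|_{H^r}\lesssim\lambda^{\varepsilon/2}\le\tau^{-1/2}$. Lemma \ref{flux} and \eqref{eq} give $\|\nabla^kP_\nu q\|_{L^2(\Sigma)}\lesssim\nu^{k-r}\tau^{-1/2}$ for $k=1,2$. By \eqref{Aprop},
\[
\|\nabla P_\nu q\|_{L^2\cA(\R)}\lesssim\nu^{-\frac\varepsilon4}\tau^{-\frac12}.
\]
Sum over $\nu$ and apply the Cauchy--Schwarz inequality in time.
\end{proof}

\subsection{Estimates for the curvature}
Define
\[
B(v,p,\nabla v)=-c_*^{-1}\cH_v\cdot\underline L^\beta\pa_\beta v=\Lin(\nabla v),\qquad\kappa=\psi_{zz}-B .
\]
We claim that solutions of \eqref{eik} satisfy
\begin{equation}\label{ric}
Lp=\cH_v\cdot e^i\pa_iv,\qquad L\kappa=\Quad(\kappa,\nabla v)+\Lin(\nabla q).
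\end{equation}
The first equation is the $z$-derivative of \eqref{eik}. One more derivative gives
\[
L\psi_{zz}=\cH_v\cdot e^ie^j\pa_i\pa_jv+\Quad(\psi_{zz},\nabla v).
\]
By \eqref{null}, $c_*e^ie^j\pa_i\pa_jv=\square_gv-\underline L^\beta L(\pa_\beta v)$. The contribution of the last term is $LB+\Quad(\nabla v)$. The claim now follows from \eqref{wave}.

\begin{lemma}\label{front}
Let $\psi_0$ be smooth and affine outside a compact set, with $|\psi_0'|\le3$ and $|\psi_0''|\lesssim\tau^{-1/3}$. Then \eqref{eik} has a smooth solution on $I\times\R$ with $\psi(t_0)=\psi_0$. Let $z=Z(t,y)$ be its ray with $Z(t_0,y)=y$. Then
\begin{equation}\label{sup}
|p|\le4,\qquad|d^2\psi|\lesssim K,\qquad\tfrac12\le\pa_yZ\le2 .
\end{equation}
If moreover $\kappa(t_0)=0$ on an interval $Y$ of length $8\ell$, then
\begin{equation}\label{half}
\|d\psi\|_{\cA(Z(t,Y))}\lesssim1,\qquad\|d^2\psi\|_{\cA(Z(t,Y))}\lesssim\rho(t).
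\end{equation}
\end{lemma}

\begin{proof}
The method of characteristics gives a smooth solution as long as $|p|\le4$ and $\pa_yZ\ge\frac14$. On such a time interval, \eqref{ric} and \eqref{par} give $|p|\le3+C\tau^{2/3}$. Along each ray, \eqref{ric} and Lemma \ref{trace} give
\[
|\kappa(t)|\lesssim\tau^{-\frac13}+\Big|\int_{t_0}^t\kappa^2\,dt'\Big| .
\]
Since $\tau$ is small, a continuity argument yields $|\kappa|\lesssim\tau^{-1/3}$. Thus $|\psi_{zz}|\lesssim K$, and
\[
|\pa_t\log\pa_yZ|=|\pa_z(\cH_p)|\lesssim K .
\]
This improves both assumptions, so the solution exists on $I$. By \eqref{eik}, $d^2\psi=\Lin(\psi_{zz},\nabla v)$. This proves \eqref{sup}.

Now pull back by $Z(t,\cdot)$, so that \eqref{ric} becomes a system of ordinary differential equations in the algebra $\cA(Y)$. We have $\|v\|_{\cA}\lesssim1$, because $v$ is bounded in $C^{3/4}$. We also have $\|\nabla v\|_{\cA}\lesssim\rho$ and $\|p(t_0)\|_{\cA}\lesssim1$. The first equation and Gronwall's inequality give $\|p\|_{\cA}\lesssim1$. The second then gives
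\[
\|\kappa(t)\|_{\cA}\lesssim\Big|\int_{t_0}^t\big(\|\kappa\|_{\cA}^2+\rho^2+\|\nabla q\|_{\cA}\big)dt'\Big| .
\]
By Lemma \ref{trace} and continuity, $\|\kappa\|_{\cA}\lesssim1$. This proves \eqref{half}.
\end{proof}

\subsection{Overlap estimates}
For $|\theta|\le2$ and $r\in\R$, let $\psi^{\theta,r}$ be the solution of \eqref{eik} with initial value $r+\theta z$. Both $\psi_r$ and $\psi_\theta$ solve the linear equation
\[
LD=(\cH_v\cdot\pa_2v)D,
\]
with initial values $1$ and $z$. Hence $\frac12\le\psi_r\le2$, and $\psi_\theta/\psi_r=y$ along the ray $Z(t,y)$.

Define the phase $\phi_\theta(t,x)$ as the value of $r$ for which $x_2=\psi^{\theta,r}(t,x_1)$. Let $p_\theta(t,x)$ be the slope of that graph at $(t,x)$. Then
\begin{equation}\label{angle}
d\phi_\theta=\psi_r^{-1}n(v,p_\theta),\qquad
\pa_\theta p_\theta=\psi_{z\theta}-\psi_{zr}\frac{\psi_\theta}{\psi_r}=\psi_r\,\pa_z\Big(\frac{\psi_\theta}{\psi_r}\Big)\simeq1 .
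\end{equation}

\begin{lemma}\label{overlap}
For $t\ne t'$ in $I$ and $x,x'\in\R^2$, put $\Psi(\theta)=\phi_\theta(t,x)-\phi_\theta(t',x')$. Then
\[
\int_{-2}^2\langle\lambda\Psi(\theta)\rangle^{-2}d\theta\lesssim(\lambda|t-t'|)^{-\frac12}.
\]
\end{lemma}

\begin{proof}
Let $\theta_1,\theta_2,\theta_3$ have mutual distances at least $\alpha$. Write $\phi_i$ and $p_i$ for the corresponding phases and slopes. By \eqref{angle}, the $p_i$ have mutual distances $\gtrsim\alpha$ at every point. The second divided difference of $n(v,\cdot)$ is
\[
\sum_i\frac{n(v,p_i)}{\prod_{k\ne i}(p_i-p_k)}=-\tfrac12\cH_{pp}(v,p_*)\,dt
\]
for some intermediate $p_*$. Therefore
\[
dt=a_1d\phi_1+a_2d\phi_2+a_3d\phi_3,\qquad|a_i|\lesssim\alpha^{-2}.
\]

At fixed time, the $z$-derivative of $\phi_2$ along a level curve of $\phi_1$ is $(p_1-p_2)/\psi_r$, which is bounded away from zero. So $(t,\phi_1,\phi_2)$ are global coordinates on $I\times\R^2$. Join $(t',x')$ to $(t,x)$ by the segment in these coordinates, parametrized by time.

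Suppose that $|\Psi(\theta_1)|,|\Psi(\theta_2)|\le c\alpha^2|t-t'|$, with $c$ small. On the segment,
\[
a_3\dot\phi_3=1-a_1\dot\phi_1-a_2\dot\phi_2\ge\tfrac12 .
\]
So $\dot\phi_3$ has one sign and $|\dot\phi_3|\gtrsim\alpha^2$. For small $c$ this gives $|\Psi(\theta_3)|>c\alpha^2|t-t'|$.

Thus the set $\{|\Psi|\le c\alpha^2|t-t'|\}$ contains no three $\alpha$-separated points, and its measure is at most $4\alpha$. Equivalently, $|\{|\Psi|\le\beta\}|\lesssim(\beta/|t-t'|)^{1/2}$ for all $\beta>0$. Sum over $\beta=2^k/\lambda$, $k\ge0$.
\end{proof}

\section{Proof of Proposition \ref{dyadic}}\label{pack}

We keep the setting of Section \ref{geo}. Until the last subsection, all time norms are taken over $I$.

\subsection{Wave packets}
Fix $\chi\in C_c^\infty(-1,1)$ with $\hat\chi(0)\ne0$, and $\tilde\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Call a function on $\R$ a \emph{profile} if its Fourier transform lies in $C_c^\infty(\R\setminus\{0\})$. Derivatives and polynomial multiples of profiles are profiles. Fix a profile $F$ with $\hat F=1$ on $\frac18\le|\xi|\le4$.

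Let $y\in\R^2$ and $|\theta|\le2$. On $|z-y_1|\le8\ell$, solve
\[
\psi''=B\big(v(t_0,z,\psi),\psi',\nabla v(t_0,z,\psi)\big),\qquad\psi(y_1)=y_2,\quad\psi'(y_1)=\theta .
\]
Write the solution as $y_2+\theta(z-y_1)+\eta(z)$. By \eqref{par} it exists on this interval, and
\begin{equation}\label{bend}
|\eta''|\lesssim\tau^{-\frac13},\qquad|\eta'|\lesssim\tau^{-\frac13}\ell,\qquad\lambda|\eta|\lesssim\tau^{\frac16}.
\end{equation}
Let $\psi$ be the solution of \eqref{eik} with initial value
\[
\psi_0(z)=y_2+\theta(z-y_1)+\tilde\chi\Big(\frac{z-y_1}{4\ell}\Big)\eta(z).
\]
By construction, $\kappa(t_0)=0$ for $|z-y_1|\le4\ell$.

Let $\gamma(t)=(\gamma_1,\gamma_2)$ be the ray of $\psi$ that starts at $y$, and let $\bar p(t)$ be the slope along it. From now on
\[
\cA=\cA([\gamma_1(t)-2\ell,\gamma_1(t)+2\ell]).
\]
By \eqref{sup}, the bounds \eqref{half} hold in this norm. They involve a function $\rho=\rho_{y,\theta}\ge K$, whose $L^3$ norm is bounded uniformly in $(y,\theta)$.

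Define the packet
\[
\pi_{y,\theta}=a\,F(\lambda\varphi),\qquad a=\chi\Big(\frac{z-\gamma_1(t)}\ell\Big),\qquad\varphi=x_2-\psi(t,z).
\]
We have $\dot\gamma_1=-\cH_p$, and both $L(\cH_p)$ and $\pa_z(\cH_p)$ are $O(K)$. So \eqref{Aprop} gives
\begin{equation}\label{cut}
\|a\|_{\cA}\lesssim1,\quad\|da\|_{\cA}\lesssim\ell^{-1},\quad\|d^2a\|_{\cA}\lesssim\ell^{-2}+K\ell^{-1},\quad\|La\|_{\cA}\lesssim K .
\end{equation}
For the last bound, note that $La=\ell^{-1}\chi'\cdot(\cH_p|_{z=\gamma_1}-\cH_p)$.

For a family $U_{y,\theta}$ and coefficients $c(y,\theta)$, put
\[
\cS(cU)=\ell^{-\frac12}\lambda^{\frac32}\int_{-2}^2\int_{\R^2}c(y,\theta)\,U_{y,\theta}\,dy\,d\theta,\qquad\|c\|=\|c\|_{L^2(dy\,d\theta)} .
\]

\subsection{The Strichartz estimate for superpositions}
Let $r=y_2-\theta y_1$. The difference $D=\psi-\psi^{\theta,r}$ solves a linear transport equation
\[
D_t=a_1D+a_2D_z,\qquad |a_1|\lesssim K,\quad |a_2|\lesssim1 .
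\]
Hence $|D|\lesssim\lambda^{-1}$, by \eqref{bend}. Since $|x_2-\psi^{\theta,r}|\simeq|\phi_\theta-r|$, we obtain
\[
|\pi|+\lambda^{-1}|d\pi|\lesssim\Phi_{y,\theta}:=\mathbf 1_{|x_1-\gamma_1(t)|\le\ell}\,\big\langle\lambda(\phi_\theta(t,x)-r)\big\rangle^{-2}.
\]

\begin{lemma}\label{size}
We have
\[
\|\cS(|c|\Phi)\|_{L^\infty L^2}\lesssim(\lambda\ell)^{\frac12}\|c\|,\qquad\|\cS(|c|\Phi)\|_{L^4L^\infty}\lesssim\lambda^{\frac34}\|c\| .
\]
\end{lemma}

\begin{proof}
Use the variables $(y_1,r,\theta)$. The curve $\gamma$ is also a ray of $\psi^{\theta,r}$, since it has the same initial point and slope. By \eqref{sup}, for fixed $(r,\theta)$ the condition $|x_1-\gamma_1(t)|\le\ell$ confines $y_1$ to an interval of length $4\ell$. Thus $\int\Phi\,dy\,d\theta$ and $\int\Phi\,dx$ are both $O(\ell/\lambda)$. Schur's test gives the first bound.

In the same way, Lemma \ref{overlap} gives
\[
\ell^{-1}\lambda^3\int\Phi(t,x)\Phi(t',x')\,dy\,d\theta\lesssim\lambda^2\int_{-2}^2\langle\lambda\Psi(\theta)\rangle^{-2}d\theta\lesssim\lambda^{\frac32}|t-t'|^{-\frac12}.
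\]
Convolution with $|t|^{-1/2}$ maps $L^{4/3}(\R)$ to $L^4(\R)$, by the Hardy--Littlewood--Sobolev inequality. The second bound follows by $TT^*$.
\end{proof}

The first bound also shows that $\cS(c\pi)$ is smooth. Indeed, each derivative of $\pi$ is $O(\Phi)$, with a constant depending on $\lambda$ and on the smooth solution $v$.

\subsection{Almost orthogonality}
\begin{lemma}\label{orth}
Fix $t\in I$, $R\ge1$ and a profile $F_*$. Let
\[
U_{y,\theta}=A(z)F_*\big(\lambda(x_2-\psi_*(z))\big),
\]
where $A$ and $\psi_*$ depend on $(y,\theta)$. Suppose that $A$ is supported in $|z-\gamma_1|\le\ell$, and that
\[
\psi_*(\gamma_1)=\gamma_2,\qquad\psi_*'(\gamma_1)=\bar p,\qquad|\psi_*''|\le R\tau^{-\frac12}\ \text{ for }|z-\gamma_1|\le2\ell .
\]
Then
\[
\|\cS(cU)\|_{L^2}\lesssim R(\log\lambda)^{\frac12}\big\|c\,\|A\|_{\cA}\big\| .
\]
\end{lemma}

\begin{proof}
The map $(y,\theta)\mapsto(\gamma,\bar p)$ is the flow of the vector field
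\[
\big(-\cH_p,\ \cH-p\cH_p,\ \cH_v\cdot(\pa_1v+p\,\pa_2v)\big)
\]
in the variables $(x_1,x_2,p)$. Its divergence is $2\cH_v\cdot\pa_2v=O(K)$. So this map is injective, with Jacobian comparable to $1$.

We pair $\cS(cU)$ with $W\in L^2$. Because $F_*$ is a profile, we may assume that $\hat W$ is supported where $|\xi_2|\simeq\lambda$. Rescale by
\[
x=\big(\gamma_1+\ell X_1,\ \gamma_2+\bar p\ell X_1+X_2/\lambda\big),
\]
and set
\[
\tilde U(X)=\langle X_2/R\rangle\,U(x),\qquad W_{\gamma,\bar p}(X)=\tilde\chi(X_1)\langle X_2/R\rangle^{-1}W(x).
\]
Then
\begin{equation}\label{pair}
|\langle U,W\rangle|\lesssim\frac\ell\lambda\,\|\tilde U\|_{L^2_{X_2}H^{1/2}_{X_1}}\|W_{\gamma,\bar p}\|_{L^2_{X_2}H^{-1/2}_{X_1}} .
\end{equation}

In these variables the curve is $X_2=\tilde\psi(X_1)$, with $|\tilde\psi|,|\tilde\psi'|\le2R$ on $[-2,2]$. Regard $\langle X_2/R\rangle F_*(X_2-\tilde\psi(X_1))$ as a function of $X_1$ with values in $L^2_{X_2}$. It is bounded, and its Lipschitz constant is $O(R)$. Since $\int\min(R^2,X_1^{-2})\,dX_1\simeq R$, the difference quotient formula for the $H^{1/2}$ norm gives
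\[
\|\tilde U\|_{L^2H^{1/2}}\lesssim R^{\frac12}\|A\|_{\cA}.
\]

Next apply Plancherel's theorem in $\gamma\in\R^2$. Writing $\chi_1$ for the Fourier transform of $\tilde\chi$, we get
\begin{align*}
\int\|W_{\gamma,\bar p}\|^2_{L^2H^{-1/2}}\,d\gamma
&\simeq R\iint|\hat W(\xi)|^2\,\langle k\rangle^{-1}\big|\chi_1\big(k-\ell(\xi_1+\bar p\xi_2)\big)\big|^2dk\,d\xi\\
&\lesssim R\int|\hat W(\xi)|^2\big\langle\ell(\xi_1+\bar p\xi_2)\big\rangle^{-1}d\xi .
\end{align*}
The integral of this over $|\bar p|\le4$ is $O\big(R(\lambda\ell)^{-1}\log\lambda\,\|W\|_{L^2}^2\big)$.

Finally, insert \eqref{pair} in the definition of $\cS$, apply the Cauchy--Schwarz inequality, and change variables from $(y,\theta)$ to $(\gamma,\bar p)$. The powers of $\lambda$ and $\ell$ cancel.
\end{proof}

\subsection{The error term}
\begin{lemma}\label{error}
For $\Pi=\cS(c\pi)$ we have
\[
\|\square_g\Pi\|_{L^1L^2}\lesssim\tau^{\frac16}(\log\lambda)^{\frac12}\lambda\|c\| .
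\]
\end{lemma}

\begin{proof}
Since $d\varphi=n$,
\begin{equation}\label{hess}
\pa_\alpha\pa_\beta\pi=\lambda^2a\,n_\alpha n_\beta F''+\lambda\big(n_\alpha\pa_\beta a+n_\beta\pa_\alpha a-a\,\pa_\alpha\pa_\beta\psi\big)F'+\pa_\alpha\pa_\beta a\,F ,
\end{equation}
where the profiles are evaluated at $\lambda\varphi$. By \eqref{half} and \eqref{cut}, the three amplitudes are $O(\lambda^2+\lambda\rho)$ in $\cA$. By \eqref{sup}, Lemma \ref{orth} applies with $\psi_*=\psi(t)$ and $R\simeq K(t)$.

Let $\mu=\lambda\tau^{1/6}$, $v'=P_{\le\mu}v$ and $g'=g(v')$. Taylor's formula in $x_2$ at $\Sigma$ gives
\[
g'=g|_\Sigma+\sum_{k=0}^{k_0-1}(\lambda\varphi)^kG_k+O\big((\mu/\lambda)^{k_0}|\lambda\varphi|^{k_0}\big).
\]
Here $G_0=(g'-g)|_\Sigma$, and $G_k=\lambda^{-k}\pa_2^kg'|_\Sigma/k!$ for $k\ge1$.

Each $G_k$ is a sum of products of functions bounded in $C^{3/4}$, hence in $\cA$. Each product contains a factor $v-v'$, or a factor $\lambda^{-i}\pa_2^iv'$ with $i\ge1$. By the definition of $\rho$, such a factor is $O(\rho/\mu)$ in $\cA$. Therefore
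\begin{equation}\label{Gk}
\|G_k\|_{\cA}\lesssim\min(1,\rho/\mu),\qquad\|g-g'\|_{L^\infty_x}\lesssim\min(1,K/\mu).
\end{equation}

Now write
\[
\square_g\Pi=(g-g')^{\alpha\beta}\pa_\alpha\pa_\beta\Pi+\cS\big(c\,g'^{\alpha\beta}\pa_\alpha\pa_\beta\pi\big),
\]
and expand $g'$ in the second term. There are four contributions.

\emph{The term $g|_\Sigma$.} The first amplitude in \eqref{hess} vanishes after contraction, because $\Sigma$ is null. Also, $g^{\alpha\beta}n_\alpha\pa_\beta a$ is $La$ times a smooth function of $(v,p)$. The remaining amplitudes have $\cA$ norm
\[
\lesssim\lambda\rho+\ell^{-2}+K\ell^{-1}\lesssim\lambda\tau^{-\frac16}\rho .
\]
Here we used $\ell^{-2}=\lambda\tau^{-1/2}$ and $\rho\ge K\ge\tau^{-1/3}$.

\emph{The terms $G_k$.} Multiplication by $(\lambda\varphi)^k$ only changes the profiles. By \eqref{Gk}, the amplitudes have $\cA$ norm
\[
\lesssim\min(1,\rho/\mu)(\lambda^2+\lambda\rho)\lesssim\lambda\tau^{-\frac16}\rho .
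\]

\emph{The term $g-g'$.} This factor does not depend on $(y,\theta)$. Estimate it in $L^\infty_x$, and apply Lemma \ref{orth} to $d^2\Pi$. Since $K\le\rho$, we get the same bound as for the terms $G_k$.

\emph{The remainder.} We have $(\mu/\lambda)^{k_0}\le\lambda^{-2}$. By \eqref{sup} and \eqref{hess}, this term is $O(K\Phi)$ pointwise. By Lemma \ref{size}, it contributes $O(\lambda^{1/2}K\|c\|)$.

Altogether,
\[
\|\square_g\Pi(t)\|_{L^2}\lesssim\lambda\tau^{-\frac16}(\log\lambda)^{\frac12}K(t)\,\|c\rho(t)\| .
\]
Both $K$ and $\rho_{y,\theta}$ have $L^2(I)$ norm $O(\tau^{1/6})$. The Cauchy--Schwarz inequality in time and Fubini's theorem complete the proof.
\end{proof}

\subsection{Matching the initial data}
\begin{lemma}\label{match}
Let $f_0,f_1\in L^2$ have spectrum in $\lambda/4\le|\xi|\le4\lambda$, and put $E=\|\nabla f_0\|_{L^2}+\|f_1\|_{L^2}$. There is a smooth function $\Pi$ on $I\times\R^2$ such that $\|d\Pi\|_{L^4L^\infty}\lesssim\lambda^{3/4}E$ and
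\[
\|d\Pi(t_0)-(f_1,\nabla f_0)\|_{L^2}+\|\square_g\Pi\|_{L^1L^2}\lesssim\tau^{\frac16}(\log\lambda)^{\frac12}E .
\]
\end{lemma}

\begin{proof}
By splitting the data and exchanging the coordinates, we may assume that $|\xi_1|\le|\xi_2|$ on the spectrum. Consider the flat packets
\[
\pi^0_{y,\theta}=\chi\Big(\frac{z-y_1}\ell\Big)F(\lambda\varphi^0),\qquad\varphi^0=x_2-y_2-\theta(z-y_1).
\]
The Fourier transform of $\cS(c\pi^0)$ is $\int_{-2}^2\hat c(\xi,\theta)\,\omega_\theta(\xi)\,d\theta$, where
\[
\omega_\theta(\xi)=(\lambda\ell)^{\frac12}\hat\chi\big(\ell(\xi_1+\theta\xi_2)\big)\hat F(\xi_2/\lambda).
\]
On the spectrum, $\int_{-2}^2|\omega_\theta|^2d\theta\gtrsim1$. So any $U$ with this spectrum equals $\cS(c\pi^0)$ with $\|c\|\lesssim\|U\|_{L^2}$, if we take
\[
\hat c=\overline{\omega_\theta}\,\hat U\Big/\int_{-2}^2|\omega_{\theta'}|^2d\theta' .
\]
Let $c^{(0)}$ and $c^{(1)}$ be the coefficients of $f_0$ and $\pa_2^{-1}f_1$.

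Put $H^\pm=\cH^\pm(v(t_0,y),\theta)$. For each $(y,\theta)$, solve
\[
c^++c^-=c^{(0)},\qquad-H^+c^+-H^-c^-=c^{(1)} .
\]
Then $\lambda\|c^\pm\|\lesssim E$. Let $\pi^\pm$ be the packets built from $\cH^\pm$, and set
\[
\Pi=\cS(c^+\pi^+)+\cS(c^-\pi^-).
\]
Lemmas \ref{size} and \ref{error} give the bounds for $d\Pi$ and $\square_g\Pi$.

If $d\pi^\pm(t_0)$ were equal to $(-H^\pm\pa_2\pi^0,\nabla\pi^0)$, the data would be matched exactly. We have $d\pi=\lambda a\,nF'+da\,F$, so the difference comes from three sources.
\begin{itemize}
\item The terms containing $da$ have amplitudes $O(\ell^{-1})$ in $\cA$.
\item The covector $n-(-H^\pm,-\theta,1)$ vanishes at $z=y_1$ and has Lipschitz constant $O(\tau^{-1/3})$. It gives amplitudes $O(\lambda\ell\tau^{-1/3})$.
\item On the support of $a$,
\[
F'(\lambda\varphi)-F'(\lambda\varphi^0)=-\lambda\eta\int_0^1F''\big(\lambda(\varphi^0-\beta\eta)\big)\,d\beta .
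\]
By \eqref{bend}, this gives amplitudes $O(\lambda\tau^{1/6})$.
\end{itemize}
By \eqref{par}, all these amplitudes are $O(\lambda\tau^{1/6})$. All the curves involved satisfy the hypotheses of Lemma \ref{orth} at $t_0$ with $R\simeq1$. That lemma gives the required bound.
\end{proof}

\subsection{End of the proof}
Let $Q$ and $\tilde Q$ be smooth multipliers at scale $\lambda$. We take $Q=1$ on $\lambda/2\le|\xi|\le2\lambda$, and $\tilde Q=1$ on the support of $Q$. We also take $\tilde Q$ to be supported in $\lambda/4\le|\xi|\le4\lambda$.

Let $\mathcal M$ be the least constant such that
\[
\|Q\,df\|_{L^4L^\infty}\le\mathcal M\|df(t_0)\|_{L^2}
\]
for all smooth solutions of $\square_gf=0$ on $I$. It is finite, by Bernstein's inequality and Lemma \ref{flux}. By Duhamel's formula and the same lemma, every smooth $f$ satisfies
\begin{equation}\label{duh}
\|Q\,df\|_{L^4L^\infty}\lesssim\mathcal M\big(\|df(t_0)\|_{L^2}+\|\square_gf\|_{L^1L^2}\big).
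\end{equation}

Let $\square_gf=0$ and $\|df(t_0)\|_{L^2}=1$. By \eqref{c0},
\[
\|\square_g\tilde Qf\|_{L^1L^2}\lesssim\|K\|_{L^1}\lesssim\tau^{\frac23}.
\]
Let $\Pi$ be given by Lemma \ref{match} for the data of $\tilde Qf$. Write $Qf=Q\Pi+Q(\tilde Qf-\Pi)$, and apply \eqref{duh} to the last term. Taking the supremum over $f$, we obtain
\[
\mathcal M\le C\lambda^{\frac34}+C\tau^{\frac16}(\log\lambda)^{\frac12}\mathcal M .
\]
Since $\tau\le\lambda^{-\varepsilon}$ and $\lambda$ is large, this gives $\mathcal M\lesssim\lambda^{3/4}$.

By \eqref{duh}, the estimate \eqref{dy} holds on $I$ with $\lambda^{3/4}$ in place of $\lambda^{3/4+\varepsilon}$. On intervals shorter than $\lambda^{-1}$, and for bounded $\lambda$, the same bound follows from Bernstein's inequality. Divide $[0,T]$ into at most $2\lambda^\varepsilon$ equal intervals of length at most $\lambda^{-\varepsilon}$, and sum. This proves Proposition \ref{dyadic}, and with it Theorem \ref{main}. \qed

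\begin{thebibliography}{99}

\bibitem{AIT} A. Ai, M. Ifrim, D. Tataru, \emph{The time-like minimal surface equation in Minkowski space: low regularity solutions}, arXiv:2110.15296.

\bibitem{ACY} X. An, H. Chen, S. Yin, \emph{The Cauchy problems for the 2D compressible Euler equations and ideal MHD system are ill-posed in $H^{7/4}(\R^2)$}, arXiv:2206.14003.

\bibitem{AZ} L. Andersson, H. Zhang, \emph{Well-posedness for rough solutions of the 3D compressible Euler equations}, arXiv:2208.10132.

\bibitem{BC} H. Bahouri, J.-Y. Chemin, \emph{\'Equations d'ondes quasilin\'eaires et estimations de Strichartz}, Amer. J. Math. 121 (1999).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Ch} D. Christodoulou, \emph{The Formation of Shocks in 3-Dimensional Fluids}, European Mathematical Society, 2007.

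\bibitem{Da} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. 70 (1979).

\bibitem{DLMS} M. Disconzi, C. Luo, G. Mazzone, J. Speck, \emph{Rough sound waves in 3D compressible Euler flow with vorticity}, Selecta Math. 28 (2022).

\bibitem{DS} M. Disconzi, J. Speck, \emph{The relativistic Euler equations: remarkable null structures and regularity properties}, Ann. Henri Poincar\'e 20 (2019).

\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{KR} S. Klainerman, I. Rodnianski, \emph{Improved local well-posedness for quasilinear wave equations in dimension three}, Duke Math. J. 117 (2003).

\bibitem{Kr} N. V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}, American Mathematical Society, 2008.

\bibitem{LS} J. Luk, J. Speck, \emph{Shock formation in solutions to the 2D compressible Euler equations in the presence of non-zero vorticity}, Invent. Math. 214 (2018).

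\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{Sm} H. F. Smith, \emph{A parametrix construction for wave equations with $C^{1,1}$ coefficients}, Ann. Inst. Fourier 48 (1998).

\bibitem{ST} H. F. Smith, D. Tataru, \emph{Sharp local well-posedness results for the nonlinear wave equation}, Ann. of Math. 162 (2005).

\bibitem{Sz1} J. Szeftel, \emph{Parametrix for wave equations on a rough background I: regularity of the phase at initial time}, arXiv:1204.1768.

\bibitem{Sz2} J. Szeftel, \emph{Sharp Strichartz estimates for the wave equation on a rough background}, arXiv:1301.0112.

\bibitem{Ta} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III}, J. Amer. Math. Soc. 15 (2002).

\bibitem{Wa} Q. Wang, \emph{Rough solutions of the 3-D compressible Euler equations}, Ann. of Math. 195 (2022).

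\bibitem{Z1} H. Zhang, \emph{Low regularity solutions of two-dimensional compressible Euler equations with dynamic vorticity}, arXiv:2012.01060.

\bibitem{Z3} H. Zhang, \emph{Strichartz estimates and low regularity solutions of 3D relativistic Euler equations}, arXiv:2401.12796.

\bibitem{Z2} H. Zhang, \emph{Improved local well-posedness in Sobolev spaces for two-dimensional compressible Euler equations}, arXiv:2512.08581.

\bibitem{Z} H. Zhang, \emph{Low regularity well-posedness of Cauchy problem for two-dimensional relativistic Euler equation}, arXiv:2512.16090.

\end{thebibliography}

\end{document}
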